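\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cam}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ct}{\mathcal T}
\newcommand{\cx}{\mathcal X}
\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\bs}{\mathbb S}
\newcommand{\bz}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
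\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\title{Spectral triples on irreversible $C^*$-dynamical systems\\
beyond Lip-semiboundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be a unital injective endomorphism of a $C^*$-algebra $\ca$. Aiello, Guido and Isola lift a semifinite spectral triple of dimension $p$ on the associated inductive limit to one of dimension $p+1$ on $\ca\rtimes_\alpha\bn$, provided that the Lipschitz seminorm is bounded along backward orbits. We construct an untwisted lift for any rate of growth. Growth $n^{s+o(1)}$ gives dimension $1+(1+s)p$. This value is optimal for all $p>0$ and $s\ge0$, and superpolynomial growth can destroy finite summability. For separable algebras, the lift can be enlarged without changing its dimension so that the Connes distance induces the weak$^*$ topology. The same argument gives a spectral triple with this metric property on every separable unital $C^*$-algebra.
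\end{abstract}

\section{Introduction}

Spectral triples can be lifted to crossed products by equicontinuous actions \cite{BMR,HSWZ,Pat}, and Aiello, Guido and Isola \cite{AGI} extended this procedure to a unital injective endomorphism $\alpha$ of a $C^*$-algebra $\ca$. Such an endomorphism becomes an automorphism $\beta$ of the inductive limit $\cb=\varinjlim(\ca,\alpha)$, and their crossed product $\ca\rtimes_\alpha\bn$ is generated by $\cb$ and an isometry $t$ implementing $\beta$. Their main theorem starts from a semifinite spectral triple of dimension $p$ on $\cb$, with dense subalgebra $\cl$ and Dirac operator $D$. It produces a semifinite triple of dimension $p+1$ on $\ca\rtimes_\alpha\bn$ if $\beta$ is \emph{Lip-semibounded}, that is,
\begin{equation}\label{semibdd}
\sup_{n\ge0}\|[D,\beta^{-n}(a)]\|<\infty,\qquad a\in\cl.
\end{equation}

Two questions are considered here. Does a lift exist when \eqref{semibdd} fails? If so, what is the least dimension that a given rate of growth guarantees?

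One constraint should be noted at the outset. Since $\beta^{-n}(a)=t^{*n}at^n$, commutators with a Dirac operator on the crossed product grow at most linearly along backward orbits. Faster growth therefore forces a change in the algebra, in the axioms, or in the metric of the base. The metric bundle of \cite{BMR} changes the algebra. Kaad and Kyed \cite{KK} construct quantum metrics that are not given by spectral triples. Latr\'emoli\`ere \cite{La} constructs metric \emph{twisted} spectral triples for weighted actions of $\bz^d$, and these can retain the metric of the base. Fries, Goffeng and Masters \cite{FGM} treat group actions with polynomially growing commutators by means of tangled and higher order triples. Higher order triples can be turned into ordinary ones by applying a slowly growing function to the Dirac operator, see \cite{GMR}, so \cite{FGM} is the closest predecessor of the polynomial case of our construction. In another direction, Deeley, Goffeng and Lorenzo \cite{DGL} find finitely summable representatives of $K$-homology classes for nilpotent groups acting on finite CW-complexes.

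We keep the algebra and the axioms, and proceed in three steps. The first is the construction of the lift (Theorem \ref{main}). The dense subalgebra, the Hilbert space and the trace are those of \cite{AGI}, but on the $n$-th copy of the Hilbert space $D$ is replaced by $f_n(D)$. This is a version of the dampening of \cite{GMR} that depends on $n$: the slopes of the $f_n$ compensate for the growth, while $f_n-f_{n+1}$ stays bounded. Any rate of growth is allowed. For growth $n^{s+o(1)}$ the dimension is
\[
1+(1+s)p .
\]
In particular, the conclusion of \cite{AGI} holds for every subpolynomial rate. We also obtain a necessary and sufficient condition for a finitely summable lift to exist (Corollary \ref{iff}).

The second step concerns the Connes distance. It is observed in \cite{AGI} that, for the self-coverings studied there, this distance fails to induce the weak$^*$ topology on the states of the crossed product. Theorem \ref{metric} repairs this defect for any semifinite triple on a separable algebra, by adding a direct summand that does not change the dimension. It follows that every separable unital $C^*$-algebra has a metric spectral triple, which appears to be new. The AF and commutative cases are due to Christensen and Ivan \cite{CI1,CI2}, and the metric property was left open for the triples on quasidiagonal algebras of \cite{SZ}.

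The third step is optimality. A counting argument, in the spirit of the obstructions of Connes \cite{Con} and Voiculescu \cite{Voi}, gives lower bounds valid in every faithful representation and for every semifinite trace. We apply it to three families of examples.

The first family shows that $1+(1+s)p$ cannot be lowered for any $p>0$ and $s\ge0$, as long as $\cl$ and $t$ have bounded commutators (Theorem \ref{sharp}). The second shows that, when $(1+s)p$ is an integer, it cannot be lowered even by changing the dense subalgebra (Theorem \ref{lattice}). It also shows that any superpolynomial rate allows crossed products with no finitely summable semifinite triple at all (Corollary \ref{superpoly}). The third shows that the theorem of \cite{AGI} becomes false if $\ca\rtimes_\alpha\bn$ is replaced by the Cuntz--Stacey crossed product $\cb\rtimes_\beta\bz$ (Theorem \ref{scaling}).

Finally, we state the limits of these results. As in the main theorem of \cite{AGI}, the triple on the inductive limit is part of the data. Optimality refers to the class of all systems with given $p$ and $s$, and a particular system may admit a smaller dimension. For non-integer $(1+s)p$ we do not decide whether changing the dense subalgebra can always lower the dimension.

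\section{Crossed products and growth of the Lipschitz seminorm}

\subsection{Preliminaries}

We write $\bn=\{0,1,\dots\}$, and $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices. The notation $f\asymp g$ means that $f/g$ lies between two positive constants for large arguments.

\smallskip
\textbf{Crossed products}. Let $\ca$ be a unital $C^*$-algebra and $\alpha$ a unital injective $^*$-endomorphism. Let $\cb$ be the limit of $\ca\xrightarrow{\alpha}\ca\xrightarrow{\alpha}\cdots$ and $\beta$ the induced automorphism. If $\alpha$ is an automorphism, then $(\cb,\beta)=(\ca,\alpha)$. Let $\bs$ be $\bn$ or $\bz$. Represent $\cb$ faithfully and unitally on $\ch$, and on $\ch\otimes\ell^2(\bs)$ put
\[
(b\xi)(n)=\beta^{-n}(b)\xi(n),\quad b\in\cb,\qquad (t\xi)(n)=\xi(n-1),
\]
with $\xi(-1)=0$ if $\bs=\bn$. These operators generate a $C^*$-algebra $\cb\rtimes_\beta\bs$. The norm of a $^*$-polynomial in the generators is the supremum of the norms of its finite compressions, which are matrices over $\cb$. Hence the algebra does not depend on the representation. By \cite[\S2.3]{AGI}, $\cb\rtimes_\beta\bn$ is the crossed product $\ca\rtimes_\alpha\bn$ of that paper. In both cases $tt^*$ commutes with $\cb$, and
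\begin{equation}\label{cov}
tb=\beta(b)t,\qquad t^{*n}bt^n=\beta^{-n}(b),\qquad b\in\cb,\ n\in\bn .
\end{equation}
For a $^*$-subalgebra $\cl\subset\cb$, we denote by $\cl_\rtimes$ the $^*$-algebra generated by $\cl$ and $t$.

\smallskip
\textbf{Semifinite spectral triples}. For $D$ self-adjoint and $x$ bounded, set $L_D(x)=\|[D,x]\|$ if $x$ preserves $\Dom D$ and the commutator is bounded, and $L_D(x)=\infty$ otherwise. One has
\[
L_D(x)=\sup_{u\ne0}|u|^{-1}\|[e^{iuD},x]\|,
\]
see \cite[Proposition 3.2.55]{BR}. Thus $L_D$ is lower semicontinuous and $^*$-invariant, and it satisfies the Leibniz inequality and $L_D(x^{-1})\le\|x^{-1}\|^2L_D(x)$.

A \emph{semifinite spectral triple} $\ct=(\cl,\ch,D;\cam,\tau)$ on a unital $C^*$-algebra $\cc$ consists of a von Neumann algebra $\cam$ on a separable Hilbert space $\ch$, a normal semifinite faithful trace $\tau$ on $\cam$, a unital embedding $\cc\subset\cam$, a dense unital $^*$-subalgebra $\cl\subset\cc$, and a self-adjoint operator $D$ affiliated with $\cam$. One requires that $L_D$ be finite on $\cl$ and that
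\[
\Lambda_r(D):=\tau\big(e_{|D|}[0,r)\big)<\infty,\qquad r>0,
\]
where $e_T$ is the spectral measure of $T$. The triple is \emph{even} if it comes with a self-adjoint unitary $\Gamma\in\cam$ that commutes with $\cc$ and anticommutes with $D$, and \emph{odd} otherwise. It is of \emph{type I} if $(\cam,\tau)=(B(\ch),\Tr)$. Its \emph{dimension} is
\[
\dim D=\limsup_{r\to\infty}\frac{\log\Lambda_r(D)}{\log r},
\]
and it is \emph{finitely summable} if this number is finite; cf.\ \cite[\S3]{AGI}. The algebra $\Lip(D)=\{a\in\cc:L_D(a)<\infty\}$ is complete for $\|\cdot\|+L_D$ and closed under holomorphic functional calculus.

\smallskip
\textbf{Metric triples}. The triple is \emph{metric} if the Connes distance
\[
\sup\{|\varphi(a)-\psi(a)|:a=a^*\in\cc,\ L_D(a)\le1\}
\]
induces the weak$^*$ topology on the states of $\cc$. By \cite[Proposition 1.3]{OR}, this holds if and only if $\{a=a^*\in\cc:L_D(a)\le1,\ \phi(a)=0\}$ is totally bounded in norm for some state $\phi$.

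\subsection{A weighted form of Lip-semiboundedness}

Weights are used in a similar way in \cite{KK,La}.

\begin{definition}
A \emph{weight} is a non-increasing sequence $\gamma=(\gamma_n)_{n\in\bn}$ of positive numbers. Given a semifinite spectral triple $(\cl,\ch,D;\cam,\tau)$ on $\cb$, we say that $\beta$ is \emph{$\gamma$-bounded on $\bs$} if
\begin{equation}\label{gammabdd}
\sup_{n\in\bs}\gamma_{|n|}\,L_D(\beta^{-n}(a))<\infty,\qquad a\in\cl .
\end{equation}
We say that $\beta$ \emph{admits the exponent $s\in[0,\infty)$ on $\bs$} if this holds for a weight with $\gamma_n=n^{-s+o(1)}$.
\end{definition}

Condition \eqref{semibdd} is the case $\bs=\bn$, $\gamma=1$. The existence of some weight is a very mild requirement.

\begin{proposition}\label{weights}
In each of the following cases, $\beta$ is $\gamma$-bounded on $\bs$ for some weight $\gamma$:
\begin{itemize}
\item[$(1)$] $\cl$ is countably generated and $\beta^{-n}(\cl)\subset\Lip(D)$ for all $n\in\bs$;
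\item[$(2)$] $\beta^{-n}(\Lip(D))\subset\Lip(D)$ for all $n\in\bs$.
\end{itemize}
\end{proposition}
\begin{proof}
$(1)$ For generators $a_0,a_1,\dots$, put $\gamma_n^{-1}=1+\max\{L_D(\beta^{-k}(a_i)):i\le n,\ k\in\bs,\ |k|\le n\}$. The elements satisfying \eqref{gammabdd} form a $^*$-algebra containing all the $a_i$.

$(2)$ By the closed graph theorem, $\beta^{-1}$ is bounded on $\Lip(D)$, and so is $\beta$ if $\bs=\bz$. Hence an exponential weight works.
\end{proof}

\section{Constructions and obstructions for semifinite spectral triples}

\subsection{Dampening of a Dirac operator}

Given a weight $\gamma$, set $c_k=\gamma_k-\gamma_{k+1}$, $\gamma_\infty=\lim_k\gamma_k$, and
\begin{equation}\label{fn}
f_n(x)=\gamma_\infty x+\sum_{k\ge n}\arctan(c_kx),\qquad x\in\br,\ n\in\bn .
\end{equation}

\begin{lemma}\label{damp}
\begin{itemize}
\item[$(1)$] Each $f_n$ is an odd increasing homeomorphism of $\br$, and $0\le f_n-f_{n+1}\le\pi/2$ on $[0,\infty)$.
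\item[$(2)$] $L_{f_n(D)}\le\gamma_nL_D$ for every self-adjoint operator $D$.
\end{itemize}
\end{lemma}
\begin{proof}
$(1)$ The series converges locally uniformly, and $|f_n(x)|\le\gamma_n|x|$. Either $\gamma_\infty>0$ or infinitely many $c_k$ are positive. In both cases $f_n$ is strictly increasing and unbounded. Moreover $f_n(x)-f_{n+1}(x)=\arctan(c_nx)$.

$(2)$ Let $L_D(a)<\infty$. From
\[
\arctan x=\int_0^\infty e^{-u}\,\frac{\sin ux}{u}\,du,\qquad \|[\sin(uD),a]\|\le|u|L_D(a),
\]
we get $\|[\arctan(cD),a]\|\le cL_D(a)$ for $c\ge0$. On $\Dom D$, which is preserved by $a$, the series for $f_n(D)$ converges pointwise. Therefore
\[
\|[f_n(D),a]\xi\|\le\Big(\gamma_\infty+\sum_{k\ge n}c_k\Big)L_D(a)\|\xi\|=\gamma_nL_D(a)\|\xi\|,\qquad\xi\in\Dom D .
\]
The claim follows because $\Dom D$ is a core for $f_n(D)$.
\end{proof}

\begin{lemma}\label{regular}
Let $s\ge0$.
\begin{itemize}
\item[$(1)$] If $\gamma_n=(1+n)^{-s}$, then $f_0(x)\asymp x^{1/(1+s)}$.
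\item[$(2)$] For every weight $\gamma'$ with $\gamma'_n=n^{-s+o(1)}$, there is a weight $\gamma$ with $\gamma_n=O(\gamma'_n)$ and $f_0(x)=x^{1/(1+s)+o(1)}$ as $x\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
$(1)$ If $s=0$, then $f_0(x)=x$. If $s>0$, then $c_k\asymp k^{-1-s}$, and so
\[
f_0(x)\asymp\sum_{k\ge1}\min(1,k^{-1-s}x)\asymp x^{1/(1+s)} .
\]

$(2)$ Put $c_k=\gamma'_k/\big((k+2)\log^2(k+2)\big)$ and $\gamma_n=\sum_{k\ge n}c_k$. Since $\gamma'$ is non-increasing, $\gamma_n=O(\gamma'_n)$. Since $c_k=k^{-1-s+o(1)}$,
\[
f_0(x)\ge\tfrac\pi4\,\#\{k:c_kx\ge1\}=x^{1/(1+s)+o(1)} .
\]
On the other hand, $f_0(x)\le2x^\theta\sum_kc_k^\theta$ for $0<\theta\le1$. This series converges for $\theta=1$ and for all $\theta>1/(1+s)$.
\end{proof}

\subsection{The lift to the crossed products}

Let $\ct=(\cl,\ch,D;\cam,\tau)$ be a semifinite spectral triple on $\cb$. If $\ct$ is even, let $\Gamma$ be its grading. If $\ct$ is odd, replace it by $(\cl,\ch\otimes\bc^2,D\otimes\sigma_1;\cam\otimes M_2(\bc),\tau\otimes\Tr)$, which has the same seminorm and dimension, and set $\Gamma=1\otimes\sigma_2$. Given a weight $\gamma$, define
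\[
\ct_\rtimes^\gamma=\big(\cl_\rtimes,\ \ch\otimes\ell^2(\bs),\ D_\rtimes;\ \cam\,\bar\otimes\,B(\ell^2(\bs)),\ \tau\otimes\Tr\big),
\qquad
D_\rtimes=\bigoplus_{n\in\bs}\big(f_{|n|}(D)+n\Gamma\big).
\]
When $\ct$ is odd, $\sigma_3$ is a grading of $\ct_\rtimes^\gamma$. For $\bs=\bn$ and $\gamma=1$, $D_\rtimes$ is the operator of \cite[\S3.2]{AGI}.

\begin{theorem}\label{main}
Let $\alpha$ be a unital injective endomorphism of a unital $C^*$-algebra $\ca$, and let $\ct$ be a semifinite spectral triple on the inductive limit $\cb$. Let $\bs=\bn$ or $\bz$.
\begin{itemize}
\item[$(1)$] If $\beta$ is $\gamma$-bounded on $\bs$, then $\ct_\rtimes^\gamma$ is a semifinite spectral triple on $\cb\rtimes_\beta\bs$, of type I if $\ct$ is. Moreover
\begin{equation}\label{count}
\tfrac r2\,\Lambda_{r/2}(f_0(D))\le\Lambda_r(D_\rtimes)\le(2r+1)\,\Lambda_{3r}(f_0(D)),\qquad r>0 .
\end{equation}
\item[$(2)$] If $\ct$ has dimension $p<\infty$ and $\beta$ admits the exponent $s$ on $\bs$, then $\gamma$ can be chosen so that $\ct_\rtimes^\gamma$ has dimension $1+(1+s)p$.
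\end{itemize}
\end{theorem}
\begin{proof}
$(1)$ The operator $D_\rtimes$ is self-adjoint and affiliated with $\cam\,\bar\otimes\,B(\ell^2(\bs))$. An element $a\in\cl$ acts diagonally and commutes with $\Gamma$. By Lemma \ref{damp},
\[
L_{D_\rtimes}(a)=\sup_{n\in\bs}L_{f_{|n|}(D)}(\beta^{-n}(a))\le\sup_{n\in\bs}\gamma_{|n|}L_D(\beta^{-n}(a))<\infty .
\]
Consecutive blocks of $D_\rtimes$ have the same domain and differ by an operator of norm at most $1+\pi/2$. Hence $L_{D_\rtimes}(t)\le1+\pi/2$, and $L_{D_\rtimes}$ is finite on $\cl_\rtimes$.

Since $f_{|n|}$ is odd, $f_{|n|}(D)$ anticommutes with $\Gamma$. Thus $D_\rtimes^2=\bigoplus_n(f_{|n|}(D)^2+n^2)$. By Lemma \ref{damp},
\[
|f_0(x)|-\tfrac\pi2|n|\le|f_{|n|}(x)|\le|f_0(x)| .
\]
So the inequality $f_{|n|}(x)^2+n^2<r^2$ holds if $0\le n<r/2$ and $|f_0(x)|<r/2$, and it implies $|n|<r$ and $|f_0(x)|<3r$. This proves \eqref{count}. The right-hand side is finite because $\Lambda_{f_0(x)}(f_0(D))=\Lambda_x(D)$ for $x>0$.

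$(2)$ By Lemma \ref{regular}, $\beta$ is $\gamma$-bounded for a weight with $f_0(x)=x^{1/(1+s)+o(1)}$. Then \eqref{count} gives
\[
\dim D_\rtimes=1+\limsup_{x\to\infty}\frac{\log\Lambda_x(D)}{\log f_0(x)}=1+(1+s)p .\qedhere
\]
\end{proof}

\begin{corollary}\label{iff}
For a dense unital $^*$-subalgebra $\cl\subset\cb$, the following are equivalent:
\begin{itemize}
\item[$(1)$] $\ca\rtimes_\alpha\bn$ has a finitely summable semifinite triple with subalgebra $\cl_\rtimes$;
\item[$(2)$] $\cb$ has a finitely summable semifinite triple with subalgebra $\cl$ for which $\beta$ admits a finite exponent on $\bn$.
\end{itemize}
\end{corollary}
\begin{proof}
Theorem \ref{main} gives $(2)\Rightarrow(1)$. For the converse, restrict the triple to $\cb$. By \eqref{cov}, its seminorm $L$ satisfies $L(\beta^{-n}(a))\le L(a)+2nL(t)\|a\|$, so $\beta$ admits the exponent $1$.
\end{proof}

\begin{remark}
The dampening loses no topological information. Suppose that $\cb$ is separable, $\ct$ is of type I and $\bs=\bz$. The number operator $N$ on $\ell^2(\bz)\otimes\cb$ represents the Pimsner--Voiculescu extension, and $D_\rtimes$ represents its Kasparov product with the class of $\ct$. Indeed, $f_0(D)$ has the same sign as $D$, hence the same class. Each block of $D_\rtimes$ is a bounded perturbation of $f_0(D)$, we have $\Dom D_\rtimes\subset\Dom N$, and the anticommutator of $D_\rtimes$ with $\Gamma N$ is $2N^2\ge0$. These facts give the three conditions of Kucerovsky's criterion \cite[Theorem 13]{Ku}.
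\end{remark}

\subsection{The metric property}

Here $\ct=(\cl,\ch,D;\cam,\tau)$ is a semifinite spectral triple on an arbitrary unital $C^*$-algebra $\cc$. For a compact metric space, Christensen and Ivan \cite{CI2} sum two-dimensional modules attached to pairs of nearby points, and add large constants to control summability. We follow this scheme with states in place of points. Nearby states are joined by approximate intertwiners, an idea related to \cite{KOS}.

Let $\cp$ be the set of non-zero projections of $\cam$ of finite trace. For $q,q'\in\cp$, a \emph{link} for $(q,q')$ is an element $X\in(q\otimes1)(\cam\,\bar\otimes\,\cam)(1\otimes q')$. We put
\[
\partial_X(a)=(1\otimes a)X-X(a\otimes1),\qquad a\in\cc .
\]
For a state $\omega$ of $\cc$, a finite set $G\subset\cc$ and $\delta>0$, let
\[
\cp(\omega,G,\delta)=\{q\in\cp:\|qxq-\omega(x)q\|<\delta\text{ for all }x\in G\}.
\]

\begin{lemma}\label{link}
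Let $\omega$ be a state of $\cc$, let $K\subset\cc$ be totally bounded, and let $\eps>0$. There are $G$ and $\delta$ such that any $q,q'\in\cp(\omega,G,\delta)$ have a link $X$ with the following properties:
\begin{itemize}
\item[$(1)$] $\|X\|\le2$, and $\|\partial_X(a)\|\le\eps$ for all $a\in K$;
\item[$(2)$] $\|qaq\otimes q'-q\otimes q'aq'\|\le\|\partial_X(a)\|+\eps\|a\|$ for all $a\in\cc$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\|X\|\le2$ implies $\|\partial_X\|\le4$, we may assume that $K$ is finite. Let $\pi$ be the GNS representation of $\omega$, let $e$ be the projection onto its cyclic vector, and write $E=q\otimes q'$. For $z=\sum_ix_i\otimes y_i$ in the algebraic tensor product $\cc\odot\cc$, set
\[
z_\omega=\sum_i\pi(x_i)\,e\,\pi(y_i),\qquad z_{q,q'}=\sum_i(1\otimes x_i)\,E\,(y_i\otimes1).
\]
We claim that, for fixed $z$, the number $\|z_{q,q'}\|$ is arbitrarily close to $\|z_\omega\|$ for all $q,q'\in\cp(\omega,G,\delta)$, once $G$ is large and $\delta$ is small.

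Write $z_{q,q'}=UW$, where $U$ is the row with entries $(1\otimes x_i)E$ and $W$ is the column with entries $E(y_i\otimes1)$. Then $\|UW\|=\|(U^*U)^{1/2}(WW^*)^{1/2}\|$. The matrices
\[
U^*U=[q\otimes q'x_i^*x_jq']_{ij},\qquad WW^*=[qy_iy_j^*q\otimes q']_{ij}
\]
are close to $A\otimes E$ and $B\otimes E$, where $A=[\omega(x_i^*x_j)]$ and $B=[\omega(y_iy_j^*)]$. The same factorisation of $z_\omega$ gives $\|z_\omega\|=\|A^{1/2}B^{1/2}\|$. The claim follows from the uniform norm continuity of the square root.

The compact operators have a quasicentral approximate unit \cite{Arv}. Hence there is a compact operator $h$ with
\[
\|h\|<2,\qquad\|[\pi(a),h]\|<\eps\quad(a\in K),\qquad\|he-e\|<\eps/2,\qquad\|eh-e\|<\eps/2 .
\]
These conditions are open, and the operators $z_\omega$ are dense in the compact operators. So we may take $h=z_\omega$ with $z=\sum_ix_i\otimes y_i$. Put $X=z_{q,q'}$, which is a link.

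For $z^a=\sum_i(ax_i\otimes y_i-x_i\otimes y_ia)$ we have $z^a_{q,q'}=\partial_X(a)$ and $z^a_\omega=[\pi(a),h]$. The claim, applied to $z$ and to the $z^a$ with $a\in K$, gives $(1)$.

Next, $XE-E=\sum_iqy_iq\otimes x_iq'-E$ is close to $z'_{q,q'}$, where $z'=(\sum_i\omega(y_i)x_i-1)\otimes1$ and $z'_\omega=he-e$. Likewise $EX-E$ is close to $z''_{q,q'}$, where $z''=1\otimes(\sum_i\omega(x_i)y_i-1)$ and $z''_\omega=eh-e$. Enlarging $G$ and decreasing $\delta$, we obtain $\|XE-E\|<\eps/2$ and $\|EX-E\|<\eps/2$. Then, for every $a\in\cc$,
\[
E\,\partial_X(a)E=E(1\otimes a)XE-EX(a\otimes1)E
\]
is within $\eps\|a\|$ of $q\otimes q'aq'-qaq\otimes q'$. This proves $(2)$.
\end{proof}

\begin{theorem}\label{metric}
Let $\ct=(\cl,\ch,D;\cam,\tau)$ be a semifinite spectral triple on $\cc$, and suppose that $\cl$ is a countable union of totally bounded sets. Then $\ct$ is a direct summand of a metric semifinite spectral triple $\ct'=(\cl,\ch',D';\cam',\tau')$ with the same parity and dimension. If $\ct$ is of type I, then $\ct'$ can be taken of type I and with the same $K$-homology class.
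\end{theorem}

The hypothesis on $\cl$ is necessary, by the criterion of \cite{OR}. It holds if $\cl$ is countably generated.

\begin{proof}
Write $\cl=\bigcup_{j\ge1}K_j$ with $K_j$ increasing and totally bounded. In particular $\cc$ is separable.

\emph{Choice of the links.} Fix $j\ge1$ and put $\eps_j=4^{-j}$. For each state $\omega$, let $G_\omega,\delta_\omega$ be given by Lemma \ref{link} for $K_j$ and $\eps_j$. Finitely many of the weak$^*$ open sets
\[
U_\omega=\{\varphi:|\varphi(x)-\omega(x)|<\delta_\omega/2\text{ for all }x\in G_\omega\}
\]
cover the state space. Call them $U_{\omega_i}$, and set $\cp_i=\cp(\omega_i,G_{\omega_i},\delta_{\omega_i})$.

Let $a=a^*\in\cc$ be non-zero. Choose a pure state $\varphi$ with $|\varphi(a)|=\|a\|$, say $\varphi\in U_{\omega_i}$. Pure states can be excised \cite[Proposition 2.2]{AAP}: for each $\eta>0$ there is a positive $b\in\cc$ of norm one such that $\|b(x-\varphi(x))b\|<\eta$ for all $x\in G_{\omega_i}\cup\{a\}$. Choose $q\in\cp$ below the non-zero projection $e_b[\frac12,1]$. Then $\|qxq-\varphi(x)q\|\le4\eta$ for the same $x$. For small $\eta$ we get $q\in\cp_i$ and $\|qaq\|\ge\|a\|/2$. Doing this for a dense sequence of elements $a$, we find a countable set $\cq_j\subset\bigcup_i\cp_i$ with
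\begin{equation}\label{norming}
\sup_{q\in\cq_j}\|qaq\|\ge\|a\|/2,\qquad a=a^*\in\cc .
\end{equation}

In each non-empty $\cp_i$, fix a projection $q'_i$ and a vector state $\phi_i$ of $\cam$ with $\phi_i(q'_i)=1$. Let $\Phi_j$ be the finite set of these states. For each $q\in\cq_j\cap\cp_i$, take the link $X$ for $(q,q'_i)$ given by Lemma \ref{link}. Let $\cx_j$ be the countable family of the links $X/\eps_j$, and put $\ell_j(a)=\sup_{Y\in\cx_j}\|\partial_Y(a)\|$. Applying $\mathrm{id}\otimes\phi_i$ in Lemma \ref{link}$(2)$ gives
\[
\|qaq-\phi_i(a)q\|\le\eps_j\big(\ell_j(a)+\|a\|\big).
\]
Together with \eqref{norming} and $\eps_j\le1/4$, this yields
\begin{equation}\label{finiterank}
\|a\|\le4\max_{\psi\in\Phi_j}|\psi(a)|+4\eps_j\ell_j(a),\qquad a=a^*\in\cc .
\end{equation}

We add one more family. Fix $q'\in\cp$ and a vector state $\phi$ with $\phi(q')=1$. Let $\cx_0$ consist of the links $q\otimes q'$ with $q\in\cq_1$, and define $\ell_0$ as above. Compressing $\partial_{q\otimes q'}(a)$ by $q\otimes q'$ and applying $\mathrm{id}\otimes\phi$ gives $\|qaq-\phi(a)q\|\le\ell_0(a)$. Hence $\|a\|\le2\ell_0(a)$ if $a=a^*$ and $\phi(a)=0$.

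Put $\ell=\sup_{j\ge0}\ell_j$. Each $\ell_j$ is a bounded seminorm, and $\ell_j\le1$ on $K_i$ for $j\ge i$. So $\ell$ is finite on $\cl$. The set
\[
S=\{a=a^*\in\cc:\phi(a)=0,\ \ell(a)\le1\}
\]
is bounded. For each $j\ge1$, it is therefore a finite union of sets on which every $\psi\in\Phi_j$ varies by at most $\eps_j$. By \eqref{finiterank}, these sets have diameter at most $12\eps_j$. Thus $S$ is totally bounded.

\emph{The new triple.} List the members of all the $\cx_j$, with repetitions if necessary, as $Y_1,Y_2,\dots$, where $Y_k$ is a link for $(q_k,q'_k)$. Let $\ch_k=(\ch\otimes q'_k\ch)\oplus(q_k\ch\otimes\ch)$, and let $\cam_k$ be the corresponding corner of $M_2(\cam\,\bar\otimes\,\cam)$, with the trace $\Tr\otimes\tau\otimes\tau$. On $\ch_k$ set
\[
\pi_k(a)=\begin{pmatrix}a\otimes q'_k&0\\0&q_k\otimes a\end{pmatrix},\qquad
T_k=\begin{pmatrix}D\otimes q'_k&Y_k^*\\Y_k&q_k\otimes D\end{pmatrix}.
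\]
Put $b_k=\tau(q_k)+\tau(q'_k)$. Choose $m_k\uparrow\infty$ with $m_k\ge\|Y_k\|$ and $\log m_k\ge2(b_1+\dots+b_k)$, and define
\[
D'=D\oplus D'',\qquad D''=\bigoplus_k\,(T_k\otimes\sigma_1+m_k\otimes\sigma_2).
\]
The algebra $\cam'$ is the direct sum of $\cam$ and the $\cam_k\otimes M_2(\bc)$, with the sum of the traces, and $\cc$ acts on the new summands by $\pi_k\otimes1$. If $\ct$ is even, the new summands are graded by $\sigma_3$.

The lower left entry of $[T_k,\pi_k(a)]$ is $-\partial_{Y_k}(a)$. Hence
\[
\ell(a)\le L_{D'}(a)\le L_D(a)+\ell(a),\qquad a=a^*\in\cc .
\]
So $L_{D'}$ is finite on $\cl$, and the metric property follows from the total boundedness of $S$.

\emph{The dimension.} Let $T_k^0$ be the diagonal part of $T_k$. Since $\|T_k-T_k^0\|=\|Y_k\|$, the projections $e_{|T_k|}[0,r)$ and $e_{|T_k^0|}[r+\|Y_k\|,\infty)$ have zero intersection. Therefore
\[
\Lambda_r(T_k)\le\Lambda_{r+\|Y_k\|}(T_k^0)=b_k\Lambda_{r+\|Y_k\|}(D).
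\]
The square of the $k$-th block of $D''$ is $(T_k^2+m_k^2)\otimes1$. This block contributes nothing to $\Lambda_r(D')$ if $r\le m_k$, and at most $2b_k\Lambda_{2r}(D)$ otherwise. Hence
\[
\Lambda_r(D)\le\Lambda_r(D')\le(1+\log r)\,\Lambda_{2r}(D),\qquad r\ge1 .
\]
So $\ct'$ is a semifinite spectral triple and $\dim D'=\dim D$.

If $\ct$ is of type I, then $\tau'$ is the restriction of the usual trace, and we may replace $\cam'$ by $B(\ch')$. The phase $F$ of $D''$ satisfies $F\sigma_2+\sigma_2F\ge0$. It is therefore operator homotopic to the degenerate cycle $\sigma_2$ \cite[Proposition 17.2.7]{Bl}, and the class is unchanged.
\end{proof}

\begin{corollary}\label{metriccp}
If $\ca$ is separable, then in both parts of Theorem \ref{main} the crossed product has a metric semifinite spectral triple with the same dimension as $\ct_\rtimes^\gamma$. It is of type I if $\ct$ is. If $\cl$ is a countable union of totally bounded sets, its subalgebra can be taken to be $\cl_\rtimes$.
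\end{corollary}
\begin{proof}
The property of $\cl$ passes to $\cl_\rtimes$, because sums and products of two totally bounded sets are totally bounded. In that case Theorem \ref{metric} applies to $\ct_\rtimes^\gamma$. In general, first restrict to a countably generated dense subalgebra.
\end{proof}

In particular, the four crossed products by self-coverings in \cite[\S4]{AGI} have metric semifinite triples of the dimensions computed there.

\begin{corollary}
Every separable unital $C^*$-algebra has a metric spectral triple of type I in each of its $K$-homology classes.
\end{corollary}
\begin{proof}
Represent the class by a Fredholm module whose representation is unital, and make it faithful by adding a degenerate module. By Baaj and Julg \cite{BJ}, the class is represented by a spectral triple in the same representation. Restrict to a countably generated dense subalgebra and apply Theorem \ref{metric}.
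\end{proof}

\subsection{Lower bounds for the dimension}

Let $(\cl,\ch,D;\cam,\tau)$ be any semifinite spectral triple on a unital $C^*$-algebra $\cc$.

\begin{lemma}\label{lower}
Let $e\in\cc$ be a non-zero projection. There are $c,K>0$ with the following property. If $R\ge1$ and $v_1,\dots,v_N\in\cc$ satisfy $v_i^*v_j=\delta_{ij}e$ and $L_D(v_i)\le R$, then $\Lambda_{KR}(D)\ge cN$.
\end{lemma}
\begin{proof}
Write $\|x\|_2^2=\tau(x^*x)$. Choose $r$ so that $P=e_{|D|}[0,r)$ satisfies $eP\ne0$, and set $c=\tau(PeP)/2\in(0,\infty)$. Choose $K$ with $(1+r)^2\tau(P)\le cK^2$, and let $Q=e_{|D|}[0,KR)$.

We have $\|Dv_iP\|\le R+r\le(1+r)R$. Hence $\|(1-Q)v_iP\|\le(1+r)/K$, and so $\|(1-Q)v_iP\|_2^2\le c$. Since $\|v_iP\|_2^2=2c$, it follows that
\[
c\le\|Qv_iP\|_2^2\le\tau(Qv_iv_i^*Q).
\]
The projections $v_iv_i^*$ are mutually orthogonal, so summing over $i$ gives $cN\le\tau(Q)$.
\end{proof}

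For projections $g,g'\in\cc$, we write $g\oplus g'\precsim g$ if there are $x,y\in\cc$ with $x^*x=g$, $y^*y=g'$ and $xx^*+yy^*\le g$. The next bound does not depend on the dense subalgebra.

\begin{proposition}\label{chain}
Suppose that $\cc$ contains non-zero projections $g_0,\dots,g_l$ with $g_i\oplus g_{i-1}\precsim g_i$ for $1\le i\le l$. Then every semifinite spectral triple on $\cc$ has dimension at least $l$.
\end{proposition}
\begin{proof}
The algebra $\Lip(D)$ is dense and closed under holomorphic functional calculus. So each $g_i$ is unitarily equivalent to a projection in $\Lip(D)$, and we may assume $g_i\in\Lip(D)$.

Let $x,y$ implement the $i$-th relation. Then $x\in g_i\cc g_i$, $y\in g_i\cc g_{i-1}$ and $x^*y=0$. Take $x'\in g_i\Lip(D)g_i$ close to $x$ and $y'\in g_i\Lip(D)g_{i-1}$ close to $y$. With inverses taken in the appropriate corners, set
\[
x_i=x'(x'^*x')^{-1/2},\qquad y''=(1-x_ix_i^*)y',\qquad y_i=y''(y''^*y'')^{-1/2}.
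\]
Then $x_i,y_i\in\Lip(D)$ implement the same relation. In particular $(x_i^my_i)^*(x_i^ny_i)=\delta_{mn}g_{i-1}$.

For an integer $R\ge1$, consider the $R^l$ elements
\[
v_n=x_l^{n_l}y_l\,x_{l-1}^{n_{l-1}}y_{l-1}\cdots x_1^{n_1}y_1,\qquad n\in\{0,\dots,R-1\}^l .
\]
They satisfy $v_m^*v_n=\delta_{mn}g_0$. By the Leibniz inequality, $L_D(v_n)\le CR$ with $C\ge1$ independent of $R$. Lemma \ref{lower} gives $\Lambda_{KCR}(D)\ge cR^l$.
\end{proof}

\section{Crossed products on which the dimension cannot be lowered}

In the following examples $\alpha=\beta$ is an automorphism of $\ca=\cb$. Throughout, $p>0$, $s\ge0$ and $d=(1+s)p$.

\subsection{The crossed product for a sum of slow rotations}

Fix an integer $m\ge\max(1,s)$, and let $e_0,e_1$ be the standard basis of $\bc^2$. In $E=(\bc^2)^{\otimes2m}$ put $\xi=e_0^{\otimes2m}$ and $\eta=e_1^{\otimes2m}$. Let $P$ be the projection onto the span of the basis vectors with more than $m$ factors $e_1$. Let $u(\theta)$ be the $2m$-th tensor power of the rotation by the angle $\pi\theta/2$, so that $u(1)\xi=\eta$. Every coefficient of $Pu(\theta)\xi$ and of $(1-P)u(\theta)\eta$ contains at least $m$ factors $\sin(\pi\theta/2)$. Since $m\ge s$,
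\begin{equation}\label{leak}
\|Pu(\theta)\xi\|+\|(1-P)u(\theta)\eta\|\le C|\theta|^s,\qquad\theta\in\br .
\end{equation}

For $k\ge1$ let $R_k=2^k$. Let $E_k$ be a copy of $E$, with vectors $\xi_k,\eta_k$, and let $F_k$ be a Hilbert space with orthonormal basis $\zeta_{k,j}$, $1\le j\le\lceil R_k^d\rceil$. On
\[
\ch=\bc\Omega\oplus\bigoplus_{k\ge1}(E_k\oplus F_k),\qquad\|\Omega\|=1,
\]
define $D$ and a unitary $V$ by $D\Omega=0$, $V\Omega=\Omega$, and
\[
D|_{E_k}=R_k(1-P)+R_k^{1+s}P,\qquad D|_{F_k}=R_k^{1+s},\qquad V|_{E_k}=u(1/R_k),\qquad V|_{F_k}=1 .
\]
Let $\cb=\ck(\ch)+\bc1$ and $\beta=\Ad V^*$, and consider the rank one operators
\[
x_k=\kb{\xi_k}{\Omega},\qquad y_{k,j}=\kb{\zeta_{k,j}}{\eta_k}.
\]
List all the operators $x_k/R_k$ and $y_{k,j}/R_k$ as a sequence $(z_i)$. Let $\cl$ be the smallest unital $^*$-algebra with $\beta(\cl)=\cl$ that contains the operators supported on finitely many summands of $\ch$ and the sums $\sum_i\lambda_iz_i$ with $\lambda\in\ell^1$.

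\begin{theorem}\label{sharp}
For all $p>0$ and $s\ge0$, $(\cl,\ch,D)$ is a type I spectral triple on $\cb$ with $\Lambda_r(D)\asymp r^p$, and $L_D(\beta^{-n}(a))=O((1+|n|)^s)$ for every $a\in\cl$. Every semifinite spectral triple $(\cl',\ch',D';\cam',\tau')$ on $\cb\rtimes_\beta\bn$ with $\cl'\supset\cl_\rtimes$ satisfies
\[
\Lambda_r(D')\ge c\,r^{1+(1+s)p}
\]
for some $c>0$ and all large $r$.
\end{theorem}
\begin{proof}
The spaces $E_k$ contribute $O(\log r)$ to $\Lambda_r(D)$. The spaces $F_k$ contribute the sum of the $\lceil R_k^d\rceil$ with $R_k^{1+s}<r$, which is $\asymp r^p$. By \eqref{leak}, for $n\in\bz$,
\begin{align*}
L_D(\beta^{-n}(x_k))&=\|D\,u(n/R_k)\xi_k\|\le R_k+CR_k^{1+s}|n/R_k|^s=R_k(1+C|n|^s),\\
L_D(\beta^{-n}(y_{k,j}))&=\|(R_k^{1+s}-D)\,u(n/R_k)\eta_k\|\le CR_k^{1+s}|n/R_k|^s=CR_k|n|^s .
\end{align*}
Thus $L_D(\beta^{-n}(z_i))\le1+C|n|^s$ for all $i$. By lower semicontinuity, the sums $\sum_i\lambda_iz_i$ satisfy the asserted growth bound. So do the operators supported on finitely many summands, because $V$ and $D$ preserve each summand. The elements satisfying the bound form a $^*$-algebra invariant under $\beta^{\pm1}$, which therefore contains $\cl$. This proves the first assertion.

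Now let $D'$ be as in the statement. The seminorm $\lambda\mapsto L_{D'}(\sum_i\lambda_iz_i)$ on $\ell^1$ is finite and lower semicontinuous, hence bounded by Baire's theorem. So $L_{D'}(x_k)$ and $L_{D'}(y_{k,j})$ are $O(R_k)$, uniformly in $j$. By \eqref{cov} and $u(1)\xi=\eta$,
\[
w_{k,j}:=y_{k,j}\,t^{*R_k}x_k\,t^{R_k}=y_{k,j}\,\beta^{-R_k}(x_k)=\kb{\zeta_{k,j}}{\Omega}.
\]
Fix $k$ and put
\[
v_{n,j}=t^n(1-tt^*)\,w_{k,j},\qquad0\le n<R_k,\quad1\le j\le\lceil R_k^d\rceil .
\]
Then $v_{n,j}^*v_{n',j'}=\delta_{nn'}\delta_{jj'}e$, where $e=(1-tt^*)\kb{\Omega}{\Omega}$ is a non-zero projection independent of $k$. By the Leibniz inequality, $L_{D'}(v_{n,j})\le C'R_k$ with $C'\ge1$ independent of $k,n,j$. Lemma \ref{lower} gives $\Lambda_{KC'R_k}(D')\ge cR_k^{1+d}$ for all $k$. The claim follows because $R_k=2^k$ and $\Lambda_r$ is non-decreasing in $r$.
\end{proof}

For $\gamma_n=(1+n)^{-s}$, Lemma \ref{regular}$(1)$ and \eqref{count} give $\Lambda_r(D_\rtimes)\asymp r^{1+d}$ in this example. So here Theorem \ref{main} gives the smallest possible counting function, up to a constant factor.

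\subsection{The crossed product for a translation of a lattice}

Suppose that $d$ is a positive integer. On $\ell^2(\bz)$, let $e_{jk}$ be the matrix units, $S$ the shift $\delta_j\mapsto\delta_{j+1}$, and $P$ the projection onto $\ell^2(\bn)$. The operators $1$, $P$ and $e_{jk}$ span a $^*$-algebra. Let $\cl$ be its $d$-th algebraic tensor power, acting on $\ch=\ell^2(\bz^d)$, and let $\cb$ be the norm closure of $\cl$. Put $\beta=\Ad S^{\otimes d}$, and let $D$ be multiplication by $\sum_{i=1}^d|x_i|^{1+s}$.

\begin{theorem}\label{lattice}
$(\cl,\ch,D)$ is a type I spectral triple on $\cb$ with $\Lambda_r(D)\asymp r^p$, and $L_D(\beta^{-n}(a))=O((1+|n|)^s)$ for every $a\in\cl$. Every semifinite spectral triple on $\cb\rtimes_\beta\bn$, whatever its dense subalgebra, has dimension at least $1+(1+s)p$.
\end{theorem}
\begin{proof}
Counting lattice points gives $\Lambda_r(D)\asymp r^{d/(1+s)}=r^p$. The algebra $\cl$ is generated by $1$ and the copies of $P$ and $e_{jk}$ in the $d$ tensor factors. The translates of a copy of $P$ commute with $D$, and for a copy of $e_{jk}$
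\[
L_D(\beta^{-n}(e_{jk}))=\big||j-n|^{1+s}-|k-n|^{1+s}\big|=O((1+|n|)^s).
\]

For $0\le i\le d$ set
\[
h_i=P^{\otimes i}\otimes e_{00}^{\otimes(d-i)},\qquad
h'_i=(P-e_{00})^{\otimes i}\otimes e_{00}^{\otimes(d-i)},\qquad
w_i=\big(1^{\otimes i}\otimes e_{01}^{\otimes(d-i)}\big)\,t\,h_i .
\]
Since $\beta(h_i)=(P-e_{00})^{\otimes i}\otimes e_{11}^{\otimes(d-i)}$, relation \eqref{cov} gives $w_i^*w_i=h_i$ and $w_iw_i^*=h'_itt^*$. For $i\ge1$ we have $h'_i+h_{i-1}\le h_i$, so $h_i\oplus h_{i-1}\precsim h_i$. For $i=0$ we have $h'_0=h_0$, so $h_0\oplus h_0(1-tt^*)\precsim h_0$. Proposition \ref{chain} now applies, with $l=d+1$, to the non-zero projections $h_0(1-tt^*),h_0,\dots,h_d$.
\end{proof}

Taking $d=1$, we see that for every $s>0$ the conclusion of \cite{AGI}, namely a triple of dimension $p+1$ on the crossed product, can fail under growth $O(n^s)$.

\begin{corollary}\label{superpoly}
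For every $p>0$ there are a separable unital $C^*$-algebra $\cb$ with a type I spectral triple of dimension $p$, and an automorphism $\beta$ of $\cb$, with the following properties. The automorphism is $\gamma$-bounded on $\bz$ for every weight that decays faster than all powers of $n$, and $\cb\rtimes_\beta\bn$ has no finitely summable semifinite spectral triple.
\end{corollary}
\begin{proof}
For each integer $d\ge p$, let $(\cl_d,\ch_d,D_d,\beta_d)$ be the above system with $s=d/p-1$. There is $C_d$ with $\Lambda_r(1+D_d)\le C_dr^p$ for all $r>0$. Choose $\lambda_d>0$ with $\sum_dC_d\lambda_d^{-p}<\infty$, and put $D=\bigoplus_d\lambda_d(1+D_d)$. Then $\Lambda_r(D)\asymp r^p$.

Let $\cl$ be the unitisation of the algebraic direct sum of the $\cl_d$, let $\cb$ be its closure, and let $\beta=\bigoplus_d\beta_d$. For each $a\in\cl$, the sequence $L_D(\beta^{-n}(a))$ grows at most polynomially. For every $d$, the projections and partial isometries of the previous proof, formed in the $d$-th summand, lie in $\cb\rtimes_\beta\bn$. By Proposition \ref{chain}, every semifinite triple on this algebra has infinite dimension.
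\end{proof}

\subsection{The crossed products for a trace-scaling shift}

The last example uses the automorphism from Cuntz's description of $\ck\otimes\mathcal O_2$ as a crossed product \cite{Cu}. For $k\in\bz$, let $\mathcal F_k=\bigotimes_{j\le k}M_2(\bc)$, with unit $q_k$, and embed $\mathcal F_k$ in $\mathcal F_{k+1}$ by $x\mapsto x\otimes e_{00}$. The inductive limit $\mathcal J$ has a faithful semifinite trace $\tau$ with $\tau(q_k)=2^k$. Let $\cam$ be the von Neumann algebra of its GNS representation on $\ch$, and let $\cb=\mathcal J+\bc1\subset\cam$.

Shifting the tensor factors by $-1$ gives an automorphism $\beta$ of $\cb$ with $\beta(q_k)=q_{k-1}$. It multiplies $\tau$ by $1/2$, so it extends to $\cam$. Set
\[
\cl=\bc1+\bigcup_k\mathcal F_k,\qquad D=\sum_{k\in\bz}2^{k/p}(q_k-q_{k-1}).
\]

\begin{theorem}\label{scaling}
$(\cl,\ch,D;\cam,\tau)$ is a semifinite spectral triple of dimension $p$ on $\cb$, and $L_D\circ\beta=2^{-1/p}L_D$. In particular $\beta^{-1}$ is Lip-semibounded. Neither $\cb\rtimes_{\beta^{-1}}\bz$ nor $\cb\rtimes_\beta\bn$ has a finitely summable semifinite spectral triple.
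\end{theorem}
\begin{proof}
Each $Dq_k$ is bounded, so $L_D$ is finite on $\cl$. We have $\Lambda_r(D)=2^k$ for the largest $k$ with $2^{k/p}<r$, so $\Lambda_r(D)\asymp r^p$. The formula for $L_D\circ\beta$ follows from $\beta(D)=2^{1/p}D$.

In $\cb\rtimes_\beta\bs$, the element $x=tq_0$ satisfies $x^*x=q_0$ and $xx^*=q_{-1}tt^*\le q_{-1}$. Let $w\in\mathcal F_0$ be a partial isometry from $q_{-1}$ onto $q_0-q_{-1}$. Then $x$ and $wx$ implement $q_0\oplus q_0\precsim q_0$. So Proposition \ref{chain} applies for every $l$, with all $g_i=q_0$. It remains to note that $\cb\rtimes_{\beta^{-1}}\bz\cong\cb\rtimes_\beta\bz$.
\end{proof}

By Theorem \ref{main}$(1)$ with an exponential weight, both algebras do carry semifinite spectral triples. What is lost is finite summability.

\end{document}
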